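\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Mo}{\mathbf{M}}
\newcommand{\To}{\longrightarrow}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\const}{const}

\begin{document}

\title[On the algebraicity of smooth stable homotopy categories]{On the algebraicity of smooth\\ stable homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
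We prove that the triangulated category of perfect modules over any smooth $KU$-algebra becomes algebraic after inverting the primes below a bound which is linear in its diagonal dimension. Nothing is assumed about its homotopy ring. There is a similar theorem over Morava $E$-theory and other regular even bases. We also show that the sparseness hypothesis in Franke's algebraicity theorem can be replaced, at large primes, by a vanishing condition in cohomology of categories. The algebraic models are not formal in general. In both results a linear bound is necessary.
\end{abstract}
\maketitle

\section{Introduction}

Cohomology of small categories \cite{BW} measures how far a homotopy category is from its algebraic approximation. It contains the characteristic class of the category of Moore spaces and the universal Toda brackets of \cite{BD}, and the localization theorems of Muro \cite{Mu1} are a tool for computing the groups where such classes live. For the category of free modules over a ring there are two theories, compared in \cite{BP}:
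\begin{itemize}
\item Baues--Wirsching cohomology, which here is Mac Lane cohomology \cite{JP} and is related to ring spectra;

\smallskip

\item derived Hochschild--Mitchell cohomology \cite{Mit}, which here is Shukla cohomology and is related to differential graded (dg) rings.
\end{itemize}
For the ring $\Z$ and coefficients $\Z/p$ they first differ in dimension $2p-1$, see \cite{FLS}. This suggests that a $p$-local stable homotopy category should be algebraic as soon as its dimension is small compared with $p$. We prove two theorems of this kind.

The known results go back to Bousfield \cite{Bo} and Franke \cite{Fr}, see also \cite{Pa,BSS}. Patchkoria and Pstr\k{a}gowski \cite{PP} proved Franke's conjecture. For a ring spectrum $R$ it says that $\D(R)\simeq\D(\pi_*R)$ if $\pi_*R$ has global dimension less than $N$ and is \emph{sparse}, that is, concentrated in degrees divisible by $N$. Barkan \cite{Ba} made these equivalences monoidal in a smaller range, and treated Morava $E$-theory by means of a sparse form of it. The hypotheses on $\pi_*R$ are strong. They are usually lost when a cell is attached to $R$, or when two categories are glued along a bimodule.

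Our main result (Theorem \ref{main}) has no hypothesis on $\pi_*R$. Let $E$ be an even commutative ring spectrum whose coefficients are regular of dimension $e$, in the sense of Definition \ref{base}. Let $R$ be any smooth $E$-algebra, and $d$ its diagonal dimension. We show that the triangulated category of perfect $R$-modules is algebraic provided $(p-1)!$ is invertible in $E$ for some prime $p$ with
$$2p\geq 3(d+2)(e+1).$$
So is the whole of $\D(R)$ if $\pi_*R$ is countable. In particular, perfect modules over a smooth $KU$-algebra become algebraic after inverting $(3d+5)!$ (Corollary \ref{ku}).

The second result (Theorem \ref{regular}) needs no base. Let $R$ be a $p$-local ring spectrum in which $\alpha_1\in\pi_{2p-3}S$ vanishes. If $\pi_*R$ has global dimension less than $2p-2$ and no Hochschild cohomology above dimension $2p$, then $\D(R)$ is triangle equivalent to the derived category of a dg ring. This is Franke's range, without sparseness. The theorem holds for rings with several objects, hence for the homology theories considered in \cite{PP} (Corollary \ref{franke}). The dg ring cannot be taken formal in general (Example \ref{examples}).

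We do not claim that the constants are optimal. However the first theorem fails for $d=2p+1$ and the second one in global dimension $2p+2$ (Theorem \ref{sharp}), so the order of growth is right.

The proofs use Whitehead towers and the potential stages of Goerss--Hopkins theory, in the form developed in \cite{PV,PP,Ba}. The case $\ell=1$ of Proposition \ref{extend} and Proposition \ref{change} are versions of that theory. Our starting point is that the first $2p-3$ stages of any $p$-local ring spectrum are $\Z$-linear. We then continue them to a different tower, which is entirely algebraic. For smooth algebras the obstruction groups need not vanish, and we correct the stages already built at each step. This idea comes from Elkik's approximation theorem \cite{El}; for $A_\infty$-structures compare \cite{Mu2}.

\section{Notation and conventions}

The following symbols keep their meaning throughout.

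\bigskip

\begin{center}
\begin{tabular}{|c|l|}
\hline \textit{symbols} & \textit{meaning}\\
\hline\hline $p$, $k$ & a prime, and the ring $\Z[1/(p-1)!]$.\\
\hline $\alpha_1$ & a generator of the $p$-torsion of $\pi_{2p-3}S$, so $\eta$ if $p=2$.\\
\hline $E$ & a commutative (that is, $E_\infty$) ring spectrum.\\
\hline $R,R',A$ & ring spectra or spectral categories.\\
\hline $B,C$ & categories enriched in filtered spectra.\\
\hline $\Lambda$ & a graded ring or a graded category.\\
\hline $\D(R)$, $\D^c(R)$ & the homotopy categories of all and of perfect right modules.\\
\hline $\D_d(R)$ & the full subcategory of those $X$ in $\D(R)$ such that\\
& $\pi_*X$ has projective dimension $\leq d$ over $\pi_*R$.\\
\hline $[-,-]$ & homotopy classes of maps of modules or bimodules.\\
\hline
\end{tabular}
\end{center}

\bigskip

We work with $\infty$-categories, and all constructions are derived. An enriched category with a given set of objects is an associative algebra in the monoidal category of matrices indexed by that set \cite{Hi}. Maps of enriched categories are the identity on objects. If $K$ is a commutative algebra, a \emph{$K$-category} is a category enriched in $K$-modules. We identify $H\Z$-categories with dg categories \cite{Sh,Ha}. A triangulated category is \emph{algebraic} if it is equivalent to a full triangulated subcategory of the derived category of a dg category.

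We write $M\sh{m}$ for the shift of a graded module. The Hochschild--Mitchell cohomology of $\Lambda$ is
$$HH^n(\Lambda)=\bigoplus_{m}\Ext^n_{\Lambda^{\mathrm{op}}\otimes^{\mathbb L}_\Z\Lambda}(\Lambda,\Lambda\sh{m}).$$

We use the following facts from \cite[\S7.4.1 and Theorem 7.3.5.1]{HA}. They hold in a presentably monoidal stable $\infty$-category with a compatible t-structure.
\begin{itemize}
\item[(2.A)] A map $B'\to B$ of connective algebras whose fibre $I$ is concentrated in degrees $[n,2n-1]$ is a square-zero extension. It is classified by a map $L_B\to\Sigma I$ from the cotangent complex, and it has a section if and only if this map is null. In that case the homotopy classes of sections form a torsor under $[L_B,I]$. For associative algebras $L_B$ is the fibre of the bimodule map $B\otimes B\to B$.
\end{itemize}
All but the last sentence also holds for commutative algebras.

\section{Whitehead towers and their stages}

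A \emph{filtered spectrum} is a diagram $M=(\cdots\to M_{w+1}\to M_w\to\cdots)$. We recall some standard structure, see \cite[\S2]{Ba}. Filtered spectra are symmetric monoidal under Day convolution. Put $M(n)_w=M_{w+n}$. The structure maps form a natural map $t\colon M(1)\to M$, and $M/t^n$ denotes the cofibre of $t^n$. The functor $M\mapsto M/t$ is the tensor product with a commutative algebra, whose modules are graded spectra. The functor $|M|=\operatorname{colim}M_w$ is symmetric monoidal, inverts $t$, and is left adjoint to the constant diagram functor.

We always use the \emph{diagonal} t-structure. Its heart is the category of graded abelian groups, and its homology objects are
$$(H_iM)_w=\pi_{i+w}M_w.$$
It is compatible with the tensor product, and $H_*$ detects equivalences. The functor $M\mapsto M(1)$ raises homological degrees by one. Hence $M\sh{n}=\Sigma^{-n}M(n)$ is t-exact, and $t$ induces maps $H_{i-1}M\sh{1}\to H_iM$. The \emph{Whitehead tower} of a spectrum is $\nu X=\tau_{\geq0}\const X$. The functor $\nu$ is lax symmetric monoidal, it is right adjoint to $|-|$ on connective objects, and $\nu X/t=\pi_*X$ is discrete.

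\begin{lem}\label{stable}
If $H_i(M/t)=0$ for $i>b$, then $M\to\const|M|$ is an isomorphism on $H_i$ for $i\geq b$. In particular $M=\nu|M|$ if $M$ is connective and $M/t$ is discrete.
\end{lem}

\begin{proof}
By the long exact sequence, $t\colon H_{i-1}M\sh{1}\to H_iM$ is bijective for $i>b$. The homotopy groups of $|M|$ are the colimits along these maps.
\end{proof}

Let $K=\nu E$. Then $K_n=\tau_{<n}K=K/t^n$ is a commutative $K$-algebra.

\begin{defn}
An \emph{$n$-stage} over $K$ is a connective $K$-category $B$ such that $H_iB=0$ for $i\geq n$ and $t\colon H_{i-1}B\sh{1}\to H_iB$ is bijective for $0<i<n$. For $\ell\leq n$ we write $B_\ell=\tau_{<\ell}B$, and we say that $B$ \emph{extends} $B_\ell$.
\end{defn}

An $n$-stage is a $K_n$-category with homology $\Lambda[t]/t^n$, where $\Lambda=H_0B$. The K\"unneth spectral sequence gives $B_\ell=B\otimes_{K_n}K_\ell$. If $R$ is an $E$-category, then $\tau_{<n}\nu R=\nu R\otimes_KK_n$ is an $n$-stage. Conversely, by Lemma \ref{stable}, the limit of an infinite tower of stages, each extending the previous one, is $\nu A$ for an $E$-category $A$.

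\begin{prop}\label{extend}
Let $B$ be an $m$-stage over $K$ and $1\leq\ell\leq m$. The map of $K_\ell$-categories
\begin{equation}\label{sqz}
B/t^\ell=B\otimes_KK_\ell\To B_\ell
\end{equation}
is a square-zero extension, whose fibre $I_\ell$ is concentrated in degrees $[m+1,m+\ell]$. For any section $s$ of \eqref{sqz}, the pullback $B'=B\times_{B/t^\ell}B_\ell$ is an $(m+\ell)$-stage extending $B$. Every such stage arises in this way. The same holds for commutative stages.
\end{prop}

\begin{proof}
The homology of $B(\ell)$ lies in degrees $[\ell,m+\ell-1]$, and $t^\ell\colon B(\ell)\to B$ is bijective in degrees $[\ell,m-1]$. This gives the range of $I_\ell$, and (2.A) applies.

The fibre of $B'\to B$ is $\Sigma^{-1}I_\ell$. Hence $\tau_{<m}B'=B$, and $H_iB'=0$ for $i\geq m+\ell$. The projection $B'\to B_\ell$ extends to $B'/t^\ell\to B_\ell$, whose composite with $s$ is the canonical map $B'/t^\ell\to B/t^\ell$. Taking the fibres of $B'\to B'/t^\ell$, $B'\to B_\ell$ and $B\to B/t^\ell$, we factor the canonical map $B'(\ell)\to B(\ell)$ as
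$$B'(\ell)\stackrel{t^\ell}\To\tau_{\geq\ell}B'\stackrel{\simeq}\To B(\ell).$$
Therefore $t^\ell\colon H_{i-\ell}B'\sh{\ell}\to H_iB'$ is bijective for $\ell\leq i<m+\ell$. We know that $t$ is bijective onto $H_iB'$ for $0<i<m$. Since $\ell\leq m$, it follows by induction on $i$ that this holds for $0<i<m+\ell$.

Conversely, let $B''$ be an $(m+\ell)$-stage extending $B$. As $B/t^\ell$ is $(m+\ell)$-truncated, the map $B''/t^\ell\to B/t^\ell$ factors through $\tau_{\leq m+\ell}(B''/t^\ell)=B_\ell$. This yields a section $s$ and a map of $(m+\ell)$-stages $B''\to B'$. The latter is bijective on $H_0$, so it is an equivalence.
\end{proof}

The bimodule $B_\ell\otimes_{K_\ell}B_\ell$ is free and $I_\ell$ is $1$-connective. So the class of \eqref{sqz} can be regarded as a map of $B_\ell$-bimodules over $K_\ell$,
$$o_\ell(B)\colon B_\ell\To\Sigma^2I_\ell.$$
It vanishes if and only if $B$ extends to an $(m+\ell)$-stage. For $j\leq\ell$, the functor $-\otimes_{K_\ell}K_j$ takes \eqref{sqz} to the analogous extension for $j$. Consequently:
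\begin{itemize}
\item[(3.A)] $I_j=I_\ell\otimes_{K_\ell}K_j$, and $o_j(B)$ is adjoint to the composite of $o_\ell(B)$ with $\Sigma^2I_\ell\to\Sigma^2I_j$.
\end{itemize}
Notice also that $I_1=\Sigma^{m+1}\Lambda\sh{m}$.

\begin{prop}\label{linear}
Let $R$ be a spectral category in which $(p-1)!$ is invertible. Put $N=2p-2$ if $\alpha_1$ acts trivially on $\pi_*R$, and $N=2p-3$ otherwise. Then $\tau_{<N}\nu R$ underlies an $N$-stage over $\nu Hk$, which is commutative if $R$ is.
\end{prop}

\begin{proof}
The levelwise tensor product $Hk\otimes\nu R$ is a $\nu Hk$-category. The fibre of $\nu R\to Hk\otimes\nu R$ is $(\tau_{\geq1}S[1/(p-1)!])\otimes\nu R$. By Serre's theorem the first factor is $(2p-3)$-connective, and its lowest homotopy group is generated by $\alpha_1$. Hence the fibre is $(2p-3)$-connective, and its image in $H_{2p-3}\nu R$ consists of the multiples of $\alpha_1$. Thus $\tau_{<N}\nu R\to\tau_{<N}(Hk\otimes\nu R)$ is an equivalence.
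\end{proof}

\section{Moore modules and exact triangles}

Here we show that a finite stage determines part of the derived category, together with its exact triangles.

Let $C$ be a connective filtered category and $\Lambda=H_0C$. A $C$-module is \emph{free} if it is a sum of modules $C(-,x)\sh{n}$, and \emph{projective} if it is a retract of a free one. The functor $H_0$ identifies the homotopy category of projective $C$-modules with the category of projective $\Lambda$-modules. A module $V$ has \emph{length} $\leq d$ if it is a finite iterated extension of modules $\Sigma^iP$, with $P$ projective and $0\leq i\leq d$. In that case $[V,L]=0$ for all $(d+1)$-connective $L$. We use the same words for bimodules. The lowest homology of a bounded below module $M$ coincides with that of $M\otimes_C\Lambda$.

\begin{defn}
A connective $C$-module $M$ is a \emph{Moore module} if $M\otimes_C\Lambda$ is discrete. We denote by $\Mo_d(C)$ the homotopy category of those Moore modules for which $H_0M$ has projective dimension $\leq d$.
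\end{defn}

For $C=\nu R$ we have $M\otimes_C\Lambda=M/t$, so $|-|\colon\Mo_d(\nu R)\to\D_d(R)$ is an equivalence by Lemma \ref{stable}. For $C=\Lambda$, Moore modules are just graded modules.

\begin{prop}\label{change}
Let $C\to C'$ be a map of connective filtered categories whose fibre is $N$-connective, and let $0\leq d<N$.
\begin{enumerate}
\item The objects of $\Mo_d(C)$ have length $\leq d$.
\item If $V$ has length $\leq d$ and $L$ is connective, then $[V,L]\to[V\otimes_CC',L\otimes_CC']$ is bijective.
\item The functor $-\otimes_CC'\colon\Mo_d(C)\to\Mo_d(C')$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
Given $M$ in $\Mo_d(C)$, choose a map $P\to M$ from a projective module which is surjective on $H_0$, and bijective on $H_0$ if $d=0$. Its fibre vanishes if $d=0$, and lies in $\Mo_{d-1}(C)$ otherwise. This proves (1) by induction.

For (2), observe that the fibre of $L\to L\otimes_CC'$ is $N$-connective.

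The functor in (3) is fully faithful by (1) and (2), and it reaches all projective modules. For $d>0$, an object of $\Mo_d(C')$ is the cofibre of a map from an object of $\Mo_{d-1}(C')$ to a projective module. By induction this map lifts to $C$. The cofibre of the lift is a Moore module, since $-\otimes_C\Lambda$ factors through $-\otimes_CC'$.
\end{proof}

\begin{thm}\label{compare}
Let $R$ and $R'$ be spectral categories with $\tau_{<N}\nu R\simeq\tau_{<N}\nu R'$ as filtered categories, and let $0\leq d<N$. There is an equivalence $\D_d(R)\simeq\D_d(R')$ which commutes with $\pi_*$ and with $\Sigma$. It preserves an exact triangle $X\stackrel{f}\to Y\to Z\to\Sigma X$ with terms in $\D_d(R)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $d\leq N-2$;
\item[(b)] the cokernel of $\pi_*f$ has projective dimension $\leq d$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $C$ be the pullback of $\nu R$ and $\nu R'$ over their common truncation. Both projections have $N$-connective fibres. Consider the exact functors on $C$-modules
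$$\varphi(M)=|M\otimes_C\nu R|,\qquad\psi(M)=|M\otimes_C\nu R'|.$$
By Proposition \ref{change} they restrict to equivalences from $\Mo_d(C)$ to $\D_d(R)$ and $\D_d(R')$. The required equivalence is $\psi\varphi^{-1}$. Both functors invert $t\colon\Sigma M\to M\sh{-1}$, and $\sh{-1}$ preserves $\Mo_d(C)$. This defines the compatibility with suspension.

Lift $f$ to a map $M\to M'$ in $\Mo_d(C)$ and form its cofibre sequence
$$M\To M'\To V\stackrel{\partial}\To\Sigma M.$$
The homology of $V\otimes_C\Lambda$ lies in degrees $0$ and $1$. It is enough to find a Moore module $U$ and maps
\begin{equation}\label{cone}
V\stackrel{u}\To U\stackrel{h}\To M\sh{-1},\qquad hu=t\partial,
\end{equation}
such that $\varphi(u)$ and $\psi(u)$ are invertible. Indeed, then $\varphi(U)\simeq Z$, so the diagram $M\to M'\to U\to M\sh{-1}$ lies in $\Mo_d(C)$. Its images under $\varphi$ and $\psi$ are exact triangles, and the first one is isomorphic to the given triangle.

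(a) Choose $U$ in $\Mo_d(C)$ with $\varphi(U)\simeq\varphi(V)$. The module $V$ has length $\leq d+1<N$. By Proposition \ref{change} (2) and adjunction, $[V,L]=[\varphi(V),\varphi(L)]$ for every Moore module $L$. Hence there is a map $u$ with $\varphi(u)$ invertible. Take $h$ with $\varphi(h)=\varphi(t\partial)\varphi(u)^{-1}$. The same bijection gives $hu=t\partial$. Since $N\geq2$, base change to $\nu R$ or to $\nu R'$ does not alter $H_1$ of a connective module. By Lemma \ref{stable} with $b=1$, both $\pi_*\varphi(u)$ and $\pi_*\psi(u)$ are therefore shifts of $H_1(u)$. So $\psi(u)$ is invertible too.

(b) Let $Q$ be the cokernel of $\pi_*f$. We apply Proposition \ref{change} to the map $C/t\to\nu R/t=\Lambda$. It lifts $Q$ to a Moore module $\tilde Q$ over $C/t$, and the projection $H_0M'\to Q$ to a map $M'/t\to\tilde Q$ which is null on $M/t$. We obtain a composite
$$V\To V/t\To\tilde Q$$
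which is bijective on $H_0$. Let $W$ be its fibre. We have $\tilde Q\otimes_C\nu R=\tilde Q\otimes_{C/t}\Lambda=Q$. Hence $\tilde Q\otimes_C\Lambda=Q/t$ has homology only in degrees $0$ and $2$. The long exact sequence shows that $W\otimes_C\Lambda$ is concentrated in degree $1$. Thus $U=W(-1)$ is a Moore module.

The map $t\colon V(1)\to V$ is null in $V/t$, so it lifts to $W$. In other words $t\colon V\to V(-1)$ factors as $V\stackrel{u}\to U\to V(-1)$. Let $h$ be the composite of $U\to V(-1)$ with $\partial(-1)$. Then $hu=t\partial$ by naturality of $t$. Finally $|\tilde Q|=0$, because $\tilde Q$ is a $C/t$-module. So $\varphi$ and $\psi$ invert $U\to V(-1)$, and hence $u$.
\end{proof}

\section{Coefficients of finite dimension}

\begin{thm}\label{regular}
Let $R$ be a ring spectrum or a spectral category, and $\Lambda=\pi_*R$. Suppose that $(p-1)!$ is invertible in $\Lambda$, that $\alpha_1$ acts trivially on $\Lambda$, and that
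\begin{enumerate}
\item $HH^n(\Lambda)=0$ for $n>2p$;
\item the graded global dimension of $\Lambda$ is less than $2p-2$.
\end{enumerate}
Then there are a dg category $A$ with homology $\Lambda$ and a triangle equivalence $\D(R)\simeq\D(A)$ which takes homotopy to homology. The hypothesis on $\alpha_1$ can be dropped if both bounds are lowered by one.
\end{thm}

\begin{proof}
Let $N$ be as in Proposition \ref{linear}, so that $\tau_{<N}\nu R$ is an $N$-stage over $\nu Hk$. The obstruction to extending an $m$-stage $B$ by one step is
$$o_1(B)\in[\Lambda,\Sigma^{m+3}\Lambda\sh{m}]\subset HH^{m+3}(\Lambda),$$
and this group vanishes for $m\geq N$. We obtain an infinite tower of stages over $\nu Hk$, hence a dg category $A$ with $\tau_{<N}\nu A\simeq\tau_{<N}\nu R$. Now apply Theorem \ref{compare} (b) with $d=N-1$.
\end{proof}

The hypothesis on $\alpha_1$ is automatic if $\Lambda$ is even or has no $p$-torsion.

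Recall from \cite{PP} that a homology theory $H\colon\mathbf{T}\to\mathbf{A}$ on a stable $\infty$-category takes values in an abelian category with a shift. It is \emph{adapted} if $\mathbf{A}$ has enough injectives and each injective $J$ is $H(\tilde J)$ for an object $\tilde J$ such that $H\colon[X,\tilde J]\to\Hom(HX,J)$ is bijective for all $X$.

\begin{cor}\label{franke}
Let $H\colon\mathbf{T}\to\mathbf{A}$ be conservative and adapted. Suppose that $(p-1)!$ is invertible in $\mathbf{A}$, that $H$ annihilates the action of $\alpha_1$, and that $\mathbf{A}$ has global dimension less than $2p-2$. If the graded category of injectives of $\mathbf{A}$ has $HH^n=0$ for $n>2p$, then the homotopy category of $\mathbf{T}$ is algebraic.
\end{cor}

\begin{proof}
Enlarging the universe if necessary, let $R$ be the spectral category formed by the objects $\tilde J$ in $\mathbf{T}^{\mathrm{op}}$. By induction on injective dimension they generate $\mathbf{T}$ as a thick subcategory. So the restricted Yoneda functor embeds the homotopy category of $\mathbf{T}^{\mathrm{op}}$ in $\D(R)$. The image of $X$ has homotopy $\Hom^*(HX,-)$. The functor $a\mapsto\Hom^*(a,-)$ from $\mathbf{A}^{\mathrm{op}}$ to $\pi_*R$-modules is exact, and takes injectives of $\mathbf{A}$ to projectives. Hence the image of $\mathbf{T}^{\mathrm{op}}$ lies in $\D_{2p-3}(R)$, and all its triangles satisfy Theorem \ref{compare} (b). We conclude as in the previous proof, since the opposite of an algebraic triangulated category is algebraic.
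\end{proof}

In the commutative case the first stages are even formal.

\begin{defn}\label{base}
A commutative ring spectrum $E$ is a \emph{regular base of dimension $e$} if $E_*$ is even, noetherian and regular, has graded global dimension $e<\infty$, and is either countable or of the form $E_0[u^{\pm1}]$ with $E_0$ complete local.
\end{defn}

For instance, $KU$ and its localizations are regular bases of dimension $\leq1$, and Morava $E$-theory of height $n$ is one of dimension $n$. We write $HE_*$ for the commutative dg ring $E_*$ with trivial differential.

\begin{prop}\label{formal}
If $E$ is a regular base in which $(p-1)!$ is invertible, then $\tau_{<2p-2}\nu E\simeq\tau_{<2p-2}\nu HE_*$ as commutative filtered algebras.
\end{prop}

\begin{proof}
Put $\Lambda=E_*$. By Proposition \ref{linear}, both sides are commutative stages over $\nu Hk$ which extend the $1$-stage $\Lambda$. Let $L_\Lambda$ be the $E_\infty$ cotangent complex of $\Lambda$ in complexes of graded $k$-modules. By Proposition \ref{extend} with $\ell=1$ and (2.A), it suffices to show that
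$$\Ext^{m+1}_\Lambda(L_\Lambda,\Lambda\sh{m})=0,\qquad 1\leq m\leq2p-3.$$
For $m$ odd this is clear, because $\Lambda$ and $L_\Lambda$ lie in even internal degrees. So assume that $m$ is even. Then $3\leq m+1\leq2p-3$.

Let $P$ be the polynomial algebra on an even graded free $k$-module $G$, and $\Sym G$ the free $E_\infty$-algebra. The homology of symmetric groups with coefficients in $k$ vanishes in positive degrees less than $2p-3$. Hence $\Sym G\to P$ has $(2p-3)$-connective fibre, and its relative cotangent complex is $(2p-2)$-connective \cite[\S7.4.3]{HA}. So for a discrete module $M$ we have $\Ext^j_P(L_P,M)=0$ if $0<j\leq2p-3$, while $\Ext^0$ consists of the derivations. Now resolve $\Lambda$ simplicially by such algebras $P$. The resulting spectral sequence identifies $\Ext^j_\Lambda(L_\Lambda,M)$, for $j\leq 2p-3$, with the Andr\'e--Quillen cohomology $\Ext^j_\Lambda(\mathbb L,M)$. Here $\mathbb L$ is the classical cotangent complex of $\Lambda$ over $k$.

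A map of regular rings is a local complete intersection, so $\mathbb L$ has flat dimension $\leq1$, see \cite{Av}. If $\Lambda$ is countable then $\mathbb L$ has projective dimension $\leq2$, since countably presented flat modules have projective dimension $\leq1$. In the complete case we may replace $\Lambda$ by $E_0$, and the coefficients by $E_0$ or $0$. We have $E_0=\Hom(J,J)$, where $J$ is the injective hull of the residue field. Thus $\Ext^j(\mathbb L,E_0)=\Hom(\Tor_j(\mathbb L,J),J)=0$ for $j\geq2$.
\end{proof}

\begin{cor}
If in addition $e<2p-2$, then $\D(E)\simeq\D(HE_*)$ as triangulated categories.
\end{cor}

This follows from Theorem \ref{compare} (b). For Morava $E$-theory, a monoidal equivalence at larger primes is due to Barkan \cite{Ba}.

\section{Smooth algebras}

We now remove the conditions on the homotopy ring. The groups $HH^n(\Lambda)$ may then be non-zero for all $n$. What replaces their vanishing is that a fixed power of $t$ annihilates the cohomology of the stages in high dimensions.

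\begin{defn}
An $E$-algebra $R$ has \emph{diagonal dimension} $\leq d$ if, as a bimodule over $E$, it is a retract of a bimodule filtered by $d+1$ layers of the following form: each layer is a sum of bimodules $X\otimes_EY$, with $X$ a perfect left and $Y$ a perfect right $R$-module.
\end{defn}

Compare \cite{BF}. Recall that $R$ is \emph{smooth} over $E$ if it is a perfect module over $R^{\mathrm{op}}\otimes_ER$. Smooth algebras have finite diagonal dimension.

Let $\mathbf{R}$ be a small $E$-category of representatives of all perfect right $R$-modules. Then $\D(\mathbf{R})=\D(R)$. There is an exact functor from $R$-bimodules to $\mathbf{R}$-bimodules, which sends $M$ to $(X,Y)\mapsto Y\otimes_RM\otimes_RX^\vee$. It takes $R$ to $\mathbf{R}$, and the bimodules $X\otimes_EY$ of the definition to representable bimodules.

\begin{lem}\label{factor}
Suppose that $E_*$ has graded global dimension $e$ and that $R$ has diagonal dimension $\leq d$. Put $c=(d+2)(e+1)-1$. Then
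$$t^c\colon\nu\mathbf{R}(c)\To\nu\mathbf{R},$$
as a map of $\nu\mathbf{R}$-bimodules over $\nu E$, factors through a bimodule of length $\leq c$.
\end{lem}

\begin{proof}
The values of a free bimodule $F$ are sums of objects $\nu X\otimes_{\nu E}\nu Y$, where $X$ and $Y$ are $E$-modules. Modulo $t$ such an object is $\pi_*X\otimes^{\mathbb L}_{E_*}\pi_*Y$. Hence the homology of $F/t$ lies in degrees $[0,e]$.

Starting with $\Delta_0=\nu\mathbf{R}$, choose cofibre sequences
$$\Sigma^iF_i\To\Delta_i\To\Delta_{i+1}$$
with $F_i$ free and the first map surjective on $H_i$. By induction, $\Delta_i$ is $i$-connective and $\Delta_i/t$ has no homology above degree $i+e$. By Lemma \ref{stable}, all of $\pi_*|\Delta_i|$ comes from $H_{i+e}\Delta_i$. Since $H_{i+e}\Delta_{i+e+1}=0$, the map $|\Delta_i|\to|\Delta_{i+e+1}|$ is zero on homotopy groups.

A map which is zero on homotopy groups is null on every map from a sum of shifted representable bimodules. By induction on the number of layers, a composite of $d+1$ such maps with source $\mathbf{R}=|\Delta_0|$ is null. This is the ghost lemma, see \cite{Ch}. Thus for $j=(d+1)(e+1)$ the map $g\colon\Delta_0\to\Delta_j$ satisfies $|g|=0$.

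We have $c=j+e$, so $\tau_{\geq c}\Delta_j=\tau_{\geq c}\const|\Delta_j|$ by Lemma \ref{stable}. As $\Delta_0(c)$ is $c$-connective,
$$[\Delta_0(c),\Delta_j]=[|\Delta_0|,|\Delta_j|].$$
Therefore $gt^c=0$, and $t^c$ factors through the fibre of $g$. This fibre is an iterated extension of the $\Sigma^iF_i$ for $0\leq i<j$.
\end{proof}

The next result is the approximation step. A sufficiently long stage may fail to extend, but a shorter piece of it extends indefinitely.

\begin{prop}\label{approx}
Let $c\geq1$ and $\ell=2c+1$, and let $B$ be a $(3c+1)$-stage over $K=\nu E$. Suppose that $t^c\colon B_\ell(c)\to B_\ell$, as a map of $B_\ell$-bimodules over $K_\ell$, factors through a bimodule of length $\leq c$. Then there is an $E$-category $A$ with $\tau_{<\ell}\nu A\simeq B_\ell$.
\end{prop}

\begin{proof}
For $m\geq\ell$, call an $m$-stage \emph{good} if it extends $B_\ell$ and can itself be extended to an $(m+c)$-stage. The $\ell$-stage $B_\ell$ is good. We claim that any good $m$-stage $B'$ extends to an $(m+c+1)$-stage. A truncation of the latter is then a good $(m+1)$-stage extending $B'$. By induction we get an infinite tower, whose limit is the required $\nu A$.

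To prove the claim, consider the obstruction $o_\ell(B')\colon B_\ell\to\Sigma^2I_\ell$, which is defined because $\ell\leq m$. There is a cofibre sequence of $K_\ell$-modules
$$K_{c+1}(c)\To K_\ell\To K_c,$$
and the composite of its first map with the projection $K_\ell\to K_{c+1}$ is $t^c$. We tensor with $I_\ell$ and use (3.A). This gives a cofibre sequence of bimodules
$$I_{c+1}(c)\To I_\ell\To I_c$$
such that the composite $I_{c+1}(c)\to I_\ell\to I_{c+1}$ is $t^c$.

Since $B'$ is good, $o_c(B')=0$. Hence $o_\ell(B')$ lifts to a map
$$y\colon B_\ell\To\Sigma^2I_{c+1}(c),$$
and $o_{c+1}(B')$ is adjoint to $t^cy\colon B_\ell\to\Sigma^2I_{c+1}$. By naturality of $t$, the twist $(t^cy)(c)$ is the composite
$$B_\ell(c)\stackrel{t^c}\To B_\ell\stackrel{y}\To\Sigma^2I_{c+1}(c).$$
It factors through a bimodule of length $\leq c$, and its target is $(m+c+3)$-connective. So it is null. Thus $o_{c+1}(B')=0$, which is the claim.
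\end{proof}

\begin{thm}\label{main}
Let $E$ be a regular base of dimension $e$, and $R$ an $E$-algebra of diagonal dimension $\leq d$. Suppose that $(p-1)!$ is invertible in $E_0$ for a prime $p$ with
$$2p\geq3(d+2)(e+1).$$
Then the triangulated category $\D^c(R)$ is algebraic. If $\pi_*R$ is countable then $\D(R)$ is algebraic.
\end{thm}

\begin{proof}
Put $c=(d+2)(e+1)-1$ and $\ell=2c+1$. The hypothesis reads $3c+1\leq2p-2$. Let $K=\nu HE_*$. Proposition \ref{formal} gives an equivalence of commutative algebras $\tau_{<3c+1}\nu E\simeq K_{3c+1}$. Through it, $B=\tau_{<3c+1}\nu\mathbf{R}$ becomes a $(3c+1)$-stage over $K$.

Base change along $\nu E\to\tau_{<\ell}\nu E\simeq K_\ell$ takes $\nu\mathbf{R}$ to $B_\ell$, and free bimodules to free bimodules. So the factorization of Lemma \ref{factor} gives the hypothesis of Proposition \ref{approx}, with $HE_*$ in place of $E$. We obtain an $HE_*$-category $A$, in particular a dg category, with
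$$\tau_{<\ell}\nu A\simeq\tau_{<\ell}\nu\mathbf{R}$$
as filtered categories. Since $\ell\geq3$, Theorem \ref{compare} (a) yields a fully faithful functor $\D_1(\mathbf{R})\to\D(A)$. It commutes with suspension and preserves all exact triangles with terms in $\D_1(\mathbf{R})$.

Perfect $R$-modules are representable $\mathbf{R}$-modules, so $\D^c(R)\subset\D_1(\mathbf{R})$. This proves the first statement. The homotopy of an arbitrary $\mathbf{R}$-module is a cohomological functor on $\D^c(R)$. If $\pi_*R$ is countable then $\D^c(R)$ is equivalent to a countable category, and all such functors have projective dimension $\leq1$, see \cite{Ne}. In that case $\D_1(\mathbf{R})=\D(R)$.
\end{proof}

\begin{cor}\label{ku}
Let $R$ be a smooth $KU$-algebra, and $d$ its diagonal dimension. Then $\D^c(R[1/(3d+5)!])$ is algebraic.
\end{cor}

\begin{proof}
Take the least prime $p\geq3d+6$ and $E=KU[1/(p-1)!]$.
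\end{proof}

\begin{exm}\label{examples}
\begin{enumerate}
\item Let $R$ be built from $KU$ by attaching associative cells in $d$ rounds. The number of cells, their degrees and their attaching maps are arbitrary. The fibre of $R\otimes_{KU}R\to R$ has $d$ free layers, one for each round, so $R$ has diagonal dimension $\leq d$. Therefore $\D^c(R_{(p)})$ is algebraic for $p\geq3d+6$. So are all its thick subcategories and their Verdier quotients.

\item Let $p\geq5$ and $E=KU_{(p)}$. Collapse the $4$-torus onto $S^4$, and map $S^4$ to $B^2GL_1E$ by the Bott class. The associated Thom spectrum $R$ is a twisted group algebra of $\Z^4$, with $\pi_*R=E_*[\Z^4]$. This ring has global and Hochschild dimension $5$, so $\D(R)\simeq\D(A)$ by Theorem \ref{regular}. An $R$-module realizing the trivial module $E_*$ would give a map of $E$-algebras $R\to E$. By \cite{AB} this amounts to a null-homotopy of the map from the torus, which is non-zero on rational homology. Over a formal dg ring every graded module is realizable. Hence $A$ cannot be formal.
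\end{enumerate}
\end{exm}

\begin{rem}
Some condition on the base is needed. The $p$-local sphere has diagonal dimension $0$ over itself, and finite $p$-local spectra are not algebraic for any $p$, see \cite{Sc}. Our equivalences do not in general lift to the models, since $KU_{(p)}$ is not an $H\Z$-module.
\end{rem}

\section{The size of the prime}

We finish by showing that a linear bound cannot be avoided.

\begin{thm}\label{sharp}
For every prime $p$ there is a smooth $KU_{(p)}$-algebra $R$, of diagonal dimension $\leq2p+1$, such that $\D^c(R)$ is not algebraic. Its homotopy ring is even, has graded global dimension $\leq2p+2$, and has $HH^n=0$ for $n\geq2$.
\end{thm}

\begin{proof}
Put $E=KU_{(p)}$. Let $L$ be a finite simplicial complex of dimension $2p$ with the homotopy type of the standard $2p$-skeleton of $B\Z/p$. Its reduced integral cohomology is annihilated by $p$. On the other hand
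$$KU^0(L)=\Z[x]/((1+x)^p-1,\;x^{p+1}),$$
and $x$ has order $p^2$, see \cite{Ka}.

Let $P$ be the poset of simplices of $L$ with a greatest element $\omega$ adjoined. Its nerve is the cone on $L$. Let $R$ be the incidence $E$-algebra whose modules are the $P$-diagrams of $E$-modules. Then $\Lambda=\pi_*R$ is the tensor product of the incidence algebra over $\Z_{(p)}$ with $\Z_{(p)}[u^{\pm1}]$. The normalized bar resolution is finite and has length $2p+1$. This gives smoothness and both dimension bounds. The Hochschild cohomology of an incidence algebra is the cohomology of the nerve \cite{GS}, which is contractible. Hence $HH^n(\Lambda)=0$ for $n\geq2$.

Suppose that $\D^c(R)$ is algebraic, and let $A$ be the derived endomorphism ring of $R$ in a dg model. Then $\D^c(R)\simeq\D^c(A)$, compatibly with homotopy and homology. The ring $\Lambda$ is free over $\Z_{(p)}$ and has no Hochschild cohomology in dimensions $\geq3$, so $A$ is formal by Kadeishvili's criterion \cite{Kad}.

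Consider two $\Lambda$-modules: the constant diagram with value $E_*$, and the diagram with value $E_*$ at $\omega$ and $0$ elsewhere. With the trivial differential they are objects of $\D^c(A)$. The graded group of maps from the first to the second is $\tilde H^{*-1}(L;E_*)$, which is annihilated by $p$.

Let $X$ and $Y$ be the corresponding $R$-modules. All maps in the diagram $X$ are equivalences and the nerve of $P$ is contractible, so $X$ is constant with value $E$. The diagram $Y$ has value $E$ at $\omega$ and $0$ elsewhere. Hence the spectrum of maps from $X$ to $Y$ is $\lim_PY$, the fibre of $E\to E^{L}$. Its homotopy contains an element of order $p^2$. This is a contradiction.
\end{proof}

\end{document}
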